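\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Free entropy dimension and trace class cycles}
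\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L54; Secondary: 46L10; 47B10; 47B47}
\keywords{Free entropy dimension; Free Fisher information; Trace class cycle; Dual system; Hyperfinite factor; Free group factor.}

\begin{abstract}
We prove that the non-microstates free entropy dimension $\delta^*$ can be strictly smaller than its upper bound $\Delta_1$, which is defined in terms of trace class cycles. This settles the trace class form of a problem of Connes and Shlyakhtenko, left open by Augat, Martin, Shamovich, and Tornes. For every $d\geq 2$, we construct $d$ self-adjoint generators of the hyperfinite II$_1$ factor with $\delta^*=1$ and $\Delta_1=d$. For every $d\geq 4$, we exhibit $d$ explicit generators of $L(\FF_3)$ with $\Delta_1=d$ whose microstates and non-microstates dimensions all equal $3$. We also show that $\Delta_1$ is maximal for a generic tuple in any separable II$_1$ factor, and that equality cannot be restored by using another Schatten class.
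\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu (\cite{V2}, \cite{V3}, \cite{V5}) developed two theories of entropy for self-adjoint tuples $X=(X_1,\ldots,X_d)$ in a tracial von Neumann algebra, one based on matricial microstates and the other on free Fisher information. The first leads to the free entropy dimension $\delta_0$, and the second to the non-microstates dimensions $\delta^*$ and $\delta^\star$. Connes and Shlyakhtenko \cite{CS} connected these numbers with $L^2$-homology. They bounded all three by the von Neumann codimension $\Delta(X)$ of the space of finite rank solutions of the equation
$$
[T_1,X_1]+\cdots+[T_d,X_d]=0,
$$
and raised the problem of whether $\delta^*=\Delta$. Equality holds for a single operator. By a theorem of Mineyev and Shlyakhtenko \cite{MS}, it also holds for generators of a group algebra $\CC\Gamma$, the common value being $\beta_1^{(2)}(\Gamma)-\beta_0^{(2)}(\Gamma)+1$. Later, Mai, Speicher, and Yin \cite{MSY} showed that $\Delta(X)=d$ precisely when $X$ generates a copy of the free skew field in the algebra of affiliated operators.

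Charlesworth and Shlyakhtenko sharpened the upper bound by admitting trace class solutions. The resulting quantity $\Delta_1$ satisfies $\delta^*\leq\Delta_1\leq\Delta$, and its maximality excludes analytic relations among the $X_j$ (we follow the account of their work given in \cite{AMST}). Recently, Augat, Martin, Shamovich, and Tornes \cite{AMST} extended the embedding theorem of \cite{MSY} to noncommutative meromorphic functions under the hypothesis $\Delta_1(X)=d$. They also found a self-adjoint triple with $\Delta_1<\Delta$, and thereby disproved the equality $\delta^*=\Delta$. Their triple satisfies an analytic relation but no algebraic one, so that its loss of dimension is visible to trace class operators. They left open whether $\delta^*(X)=\Delta_1(X)$ for every self-adjoint tuple $X$.

The purpose of this paper is to answer that question in the negative, for every $d\geq 2$.

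Let us fix the notation needed to state the results. Throughout, $(\cM,\tau)$ is a von Neumann algebra with a faithful normal tracial state, acting on $L^2(\cM)$ by left multiplication. We write $\rho(a)\xi:=\xi a$ for the right action and $P$ for the orthogonal projection onto $\CC1$. For tuples we use the norms
$$
\|\xi\|_2:=\Big(\sum_j\|\xi_j\|_2^2\Big)^{1/2}\quad\text{and}\quad \|X\|_\infty:=\max_j\|X_j\|.
$$
For $0<p\leq2$, let $\cC_p$ be the Schatten class of operators on $L^2(\cM)$, and let $\cC_0$ be the finite rank operators. The space of {\it $\cC_p$-cycles} of a self-adjoint tuple $X\in\cM^d$ is
$$
\cZ_p(X):=\Big\{T\in\cC_p^d:\ \sum_{j=1}^d[T_j,X_j]=0\Big\}.
$$
It is invariant under the maps $T\mapsto(\rho(a)T_j\rho(b))_j$. Its closure in $\cC_2^d$ is therefore a Hilbert module over $\cM\overline\otimes\cM^\op$, and one sets
$$
\Delta_p(X):=d-\dim_{\cM\overline\otimes\cM^\op}\overline{\cZ_p(X)}.
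$$
Thus $\Delta=\Delta_0$, and $\Delta_p(X)=d$ if and only if $\cZ_p(X)=\{0\}$.

Let $S=(S_1,\ldots,S_d)$ be a free family of semicircular elements which is free from $\cM$. All our semicircular elements have mean $0$ and variance $1$, hence norm $2$. If $\chi^*$ and $\Phi^*$ denote the non-microstates free entropy and the free Fisher information of \cite{V5}, then
$$
\delta^*(X):=d-\liminf_{\varepsilon\to0}\frac{\chi^*(X+\varepsilon S)}{\log\varepsilon},\qquad
\delta^\star(X):=d-\liminf_{\varepsilon\to0}\varepsilon^2\Phi^*(X+\varepsilon S).
$$
We will use the inequalities $\delta_0\leq\delta^*\leq\delta^\star$ (see \cite{CS}), the first of which rests on the theorem of Biane, Capitaine, and Guionnet \cite{BCG}.

In Section 1, we show that $\Delta_1(X)=d$ if and only if $X$ has approximate dual systems in the operator norm. The error of the best approximation is an upper semicontinuous function of the moments of $X$. As a consequence, the tuples with maximal $\Delta_1$ form a dense $G_\delta$ set in every separable II$_1$ factor.

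In Section 2, we bound $d-r^2\Phi^*(X+rS)$ by the rank of a matrix over $\cM\overline\otimes\cM^\op$, plus an error term. This is a relative of the estimate of Connes and Shlyakhtenko. The difference is that our matrix may depend on the scale $r$ and need not come from an exact relation satisfied by $X$.

Section 3 contains the main result. For every $d\geq2$, the hyperfinite II$_1$ factor is generated by a self-adjoint $d$-tuple $X$ such that
$$
\delta^*(X)=1\quad\text{and}\quad\Delta_1(X)=d
$$
(see Theorem \ref{main}). No smaller value of $\delta^*$ is compatible with $\Delta_1=d$. Taking free products, we find that $\delta^*$ assumes every integer value between $1$ and $d$ on tuples with $\Delta_1=d$. We do not address the non-integer values.

In Section 4, we give a second construction, which is explicit and also applies to $\delta^\star$. For every $d\geq4$, it produces self-adjoint generators $X_1,\ldots,X_d$ of the free group factor $L(\FF_3)$ with
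$$
\delta_0(X)=\delta^*(X)=\delta^\star(X)=3\quad\text{and}\quad\Delta_1(X)=d.
$$
We close by showing that there is no $p\in[0,2]$ for which $\delta^*=\Delta_p$ identically.

\bigskip

\section{Trace class cycles and approximate dual systems}

This section translates the maximality of $\Delta_1$ into an approximation property and establishes its behavior under limits and free products.

Following Voiculescu \cite{V5}, up to normalization, a {\it dual system} for $X$ consists of bounded operators $D_1,\ldots,D_d$ on $L^2(\cM)$ with $[D_i,X_j]=\delta_{ij}P$. It is known that a dual system forces $\Delta$ to be maximal (see \cite{MSY}). We need an approximate version of this notion.

\begin{definition}
The {\rm defect} of a self-adjoint tuple $X\in\cM^d$ is the number
$$
\kappa(X):=\max_{1\leq i\leq d}\ \inf_{D\in B(L^2(\cM))}\ \sum_{j=1}^d\big\|[D,X_j]-\delta_{ij}P\big\|.
$$
\end{definition}

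Clearly $\kappa(tX)=\kappa(X)$ for $t>0$. The duality argument below is of the kind used by Voiculescu \cite{V-qc} for quasicentral approximate units.

\begin{theorem}\label{dual}
The infima defining $\kappa(X)$ do not change if $D$ is required to have finite rank. Moreover, the $i$-th infimum is zero if and only if $T_i=0$ for every $T\in\cZ_1(X)$. In particular,
$$
\Delta_1(X)=d\quad\text{if and only if}\quad\kappa(X)=0.
$$
\end{theorem}

\begin{proof}
If $D$ is bounded and $T\in\cC_1^d$, then
\begin{equation}\label{pair}
\sum_j\Tr\big([D,X_j]T_j\big)=-\Tr\Big(D\sum_j[T_j,X_j]\Big).
\end{equation}
Give the space of $d$-tuples of compact operators the norm $\sum_j\|K_j\|$. Its dual is $\cC_1^d$ with the norm $\max_j\|T_j\|_1$. By \eqref{pair}, the annihilator of the subspace $\{([D,X_j])_j: D\in\cC_0\}$ is $\cZ_1(X)$. The Hahn--Banach theorem shows that the $i$-th infimum, taken over finite rank operators, equals
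$$
m_i:=\sup\Big\{|\langle T_i1,1\rangle|:\ T\in\cZ_1(X),\ \max_j\|T_j\|_1\leq1\Big\}.
$$
For such a cycle $T$ and any bounded $D$, relation \eqref{pair} gives
$$
|\langle T_i1,1\rangle|=\Big|\sum_j\Tr\big(([D,X_j]-\delta_{ij}P)T_j\big)\Big|\leq\sum_j\big\|[D,X_j]-\delta_{ij}P\big\|.
$$
Hence the infimum over all bounded operators is also $m_i$.

Suppose that $m_i=0$ and $T\in\cZ_1(X)$. For $a,b\in\cM$, the tuple $(\rho(b)^*T_j\rho(a))_j$ is again a cycle, so $\langle T_ia,b\rangle=0$. Thus $T_i=0$. The converse is clear from the formula for $m_i$.
\end{proof}

\begin{proposition}\label{usc}
The defect $\kappa(X)$ depends only on the joint moments of $X$, and it is upper semicontinuous for the topology of convergence in moments.
\end{proposition}

\begin{proof}
The projection onto $L^2(W^*(X))$ commutes with each $X_j$ and dominates $P$. Compressing $D$ to this subspace, or extending it by zero, we see that $\cM$ may be replaced by $W^*(X)$. By Theorem \ref{dual} and the density of polynomials in $L^2(W^*(X))$, it is then enough to use operators
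$$
D=\sum_{a=1}^n\langle\,\cdot\,,q_a(X)\rangle\,p_a(X),
$$
where $p_a,q_a$ are noncommutative polynomials. For a fixed choice of these, we have
$$
[D,X_j]-\delta_{ij}P=\sum_{b=1}^{2n+1}\langle\,\cdot\,,g_b(X)\rangle\,f_b(X)
$$
with polynomials $f_b,g_b$ which do not depend on $X$. The norm of this operator is $\|\Gamma_f^{1/2}\Gamma_g^{1/2}\|$, where $\Gamma_f$ and $\Gamma_g$ are the Gram matrices of the vectors $f_b(X)$ and $g_b(X)$. This is a continuous function of finitely many moments. Infima of continuous functions are upper semicontinuous, and so is a finite maximum of such infima.
\end{proof}

The next lemma is the familiar commutation property of the left and right representations on a free product of Hilbert spaces (see \cite{VDN}).

\begin{lemma}\label{free}
Let $\cM=\cM_1*\cM_2$ and let $D$ be a bounded operator on $L^2(\cM_1)$. There is an operator $\widehat D$ on $L^2(\cM)$, of the same norm, which commutes with $\cM_2$ and satisfies $[\widehat D,a]=[D,a]\oplus0$ for all $a\in\cM_1$.
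\end{lemma}

\begin{proof}
Let $\cL\subset L^2(\cM)$ be the closed span of $1$ and the reduced words whose last letter belongs to $\cM_2$. The map $w\otimes a\mapsto wa$ identifies $\cL\otimes L^2(\cM_1)$ with $L^2(\cM)$. Put $\widehat D:=I\otimes D$. Since $\cL$ is invariant under $\cM_2$, that algebra acts on the first factor only. Since $\cL\ominus\CC1$ is invariant under $\cM_1$, the algebra $\cM_1$ acts on the first factor of $(\cL\ominus\CC1)\otimes L^2(\cM_1)$, while it acts on the second factor of $\CC1\otimes L^2(\cM_1)$. Both assertions follow.
\end{proof}

\begin{corollary}\label{semi}
The following statements hold.
\begin{enumerate}
\item[(i)] If $X$ and $W$ are free tuples with $\kappa(X)=\kappa(W)=0$, then $\kappa(X,W)=0$.
\item[(ii)] If $\cM=W^*(s)*\cM_2$ with $s$ semicircular, then there is a contraction $D_0$ on $L^2(\cM)$ which commutes with $\cM_2$ and satisfies $[D_0,s]=P$.
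\item[(iii)] We have $\kappa(X+rS)=0$ for every self-adjoint tuple $X$ and every $r>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) is immediate from Lemma \ref{free}. On $L^2(W^*(s))$ we have $s=U+U^*$, where $U$ is a unilateral shift whose wandering vector is $1$. Since $[U^*,s]=P$, the same lemma gives (ii). Applying (ii) with $s=S_i$ and dividing by $r$, we obtain a dual system for $X+rS$.
\end{proof}

\begin{theorem}\label{generic}
Let $\cM$ be a {\rm II}$_1$ factor with separable predual. The self-adjoint tuples $X\in\cM^d$ with $\Delta_1(X)=d$ form a dense $G_\delta$ subset of the space of all self-adjoint $d$-tuples, with the norm topology.
\end{theorem}

\begin{proof}
By Proposition \ref{usc}, each set $\{X:\kappa(X)<1/n\}$ is open. In view of Baire's theorem and Theorem \ref{dual}, it suffices to show that it is dense.

A theorem of Popa \cite{Popa} provides a Haar unitary $u$ in the ultrapower $\cM^\omega$ which is free from $\cM$. If $s\in\cM$ is semicircular, then the elements $S_j:=u^jsu^{-j}$ are free from each other and from $\cM$. Represent $S$ by a sequence of self-adjoint tuples $Y^{(k)}\in\cM^d$ with $\|Y^{(k)}\|_\infty\leq2$. For any $X$ and $r>0$, the tuples $X+rY^{(k)}$ converge in moments to $X+rS$ along $\omega$. Proposition \ref{usc} and Corollary \ref{semi} imply that $\kappa(X+rY^{(k)})<1/n$ for some $k$.
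\end{proof}

According to \cite{AMST}, if $\Delta_1(X)=d$, then evaluation at $X$ embeds the universal skew field of fractions of the ring of entire noncommutative functions \cite{AMS} into the algebra of operators affiliated with $\cM$. Theorem \ref{generic} shows that this occurs for a generic tuple in every separable II$_1$ factor.

\bigskip

\section{Free Fisher information and a rank inequality}

Here we express $\delta^*$ and $\delta^\star$ through the error made in recovering $X$ from $X+rS$, and we estimate that error one scale at a time.

Let $\widetilde\cM:=\cM*W^*(S)$. For $r>0$, let $E_r$ be the trace preserving conditional expectation of $\widetilde\cM$ onto $\cN_r:=W^*(X+rS)$, and define
$$
\mu_X(r):=r^{-2}\|X-E_rX\|_2^2.
$$
This is the free analogue of the normalized mean square error studied by Wu and Verd\'u \cite{WV}. Since $E_r$ fixes $X+rS$, we have
\begin{equation}\label{error}
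X-E_rX=-r(S-E_rS).
\end{equation}
The conjugate variables of $X+rS$ are the elements $r^{-1}E_rS_j$ (see \cite{V5}). Consequently,
\begin{equation}\label{fisher}
\mu_X(r)=d-\|E_rS\|_2^2=d-r^2\Phi^*(X+rS)\in[0,d].
\end{equation}
The definition of $\chi^*$ in \cite{V5} as an integral of Fisher information gives
$$
\chi^*(X+\varepsilon S)=\chi^*(X+S)-\int_\varepsilon^1r\,\Phi^*(X+rS)\,dr,
$$
and $\chi^*(X+S)$ is finite. It follows that
\begin{equation}\label{dims}
\delta^*(X)=\limsup_{\varepsilon\to0}\frac1{|\log\varepsilon|}\int_\varepsilon^1\mu_X(r)\frac{dr}r,\qquad
\delta^\star(X)=\limsup_{r\to0}\mu_X(r).
\end{equation}

To estimate $\mu_X$, we borrow from Bayesian estimation the device of comparing the signal with a second, conditionally independent copy. Form the tracial amalgamated free product
$$
\widehat\cM_r:=\widetilde\cM*_{\cN_r}\widetilde\cM.
$$
We identify $\widetilde\cM$ with the first factor and write $a'$ for the copy of $a\in\widetilde\cM$ in the second. Thus $a'=a$ for $a\in\cN_r$. In particular $X+rS=X'+rS'$, whence
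\begin{equation}\label{close}
\|X-X'\|_\infty\leq4r.
\end{equation}

The projective tensor product $\cM\widehat\otimes\cM^\op$ acts on every Hilbert $\cM$-bimodule by $(a\otimes b)\xi:=a\xi b$. Let $G$ be a $d\times m$ matrix over this algebra. Regarded as a matrix over $\cM\overline\otimes\cM^\op$, it has a range projection $q=[q_{jk}]_{j,k=1}^d$, and we set
$$
\rank G:=\sum_{k=1}^d(\tau\otimes\tau)(q_{kk}).
$$
The polar decomposition shows that $\rank G\leq m$.

\begin{theorem}\label{rank}
Let $G$ be a $d\times m$ matrix over $\cM\widehat\otimes\cM^\op$. For every $r>0$ and every $\xi\in L^2(\widehat\cM_r)^m$,
$$
\mu_X(r)\leq\rank G+\frac{2\sqrt d}{r}\,\|X-X'-G\xi\|_2.
$$
\end{theorem}

\begin{proof}
Let $Q$ be the orthogonal projection of $L^2(\widetilde\cM)^d$ onto the closure of $GL^2(\widetilde\cM)^m$. We first show that
\begin{equation}\label{QS}
\|QS\|_2^2=\rank G.
\end{equation}
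By freeness,
\begin{equation}\label{coarse}
\langle aS_kb,\,a_1S_lb_1\rangle=\delta_{kl}\langle a,a_1\rangle\langle b,b_1\rangle,\qquad a,b,a_1,b_1\in\cM.
\end{equation}
Hence the bimodules $\cH_k:=\overline{\rm span}\,\cM S_k\cM$ are mutually orthogonal, and each is isomorphic to $L^2(\cM\overline\otimes\cM^\op)$, with $S_k$ corresponding to $1\otimes1$. Every entry of $G$ is reduced by $\cH_k$. Therefore $Q$ leaves $\cH_k^d$ invariant and acts there as $q$. Now $S$ is the sum over $k$ of the vectors $(0,\ldots,S_k,\ldots,0)\in\cH_k^d$, with $S_k$ in position $k$. Thus $\langle QS,S\rangle=\sum_k(\tau\otimes\tau)(q_{kk})$, which is \eqref{QS}.

Put $V:=X-E_rX$ and $\theta:=\|X-X'-G\xi\|_2$. Let $E$ be the orthogonal projection of $L^2(\widehat\cM_r)$ onto $L^2(\widetilde\cM)$. It is an $\cM$-bimodule map, so it commutes with the entries of $G$. Freeness over $\cN_r$ gives $Ea'=E_ra$ for $a\in\widetilde\cM$. Hence $E(X-X')=V$ and
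$$
\|(I-Q)V\|_2\leq\|V-GE\xi\|_2\leq\theta.
$$
Since the entries of $V$ are orthogonal to $\cN_r$, relation \eqref{error} yields
\begin{equation*}
\begin{split}
\|V\|_2^2=-r\langle V,S\rangle&\leq r\|V\|_2\|QS\|_2+r\sqrt d\,\theta\\
&\leq\tfrac12\|V\|_2^2+\tfrac12r^2\|QS\|_2^2+r\sqrt d\,\theta.
\end{split}
\end{equation*}
Rearranging and using \eqref{QS}, we obtain the inequality in the theorem.
\end{proof}

Let $\cB$ be a full matrix algebra with its normalized trace, and let $A\in\cB^d$ be self-adjoint. We write $[b,A]:=([b,A_j])_j$ and denote by $\gamma(A)$ the largest $\gamma\in[0,1]$ such that
\begin{equation}\label{gap}
\|[b,A]\|_2\geq\gamma\|b-\tau(b)1\|_2,\qquad b\in\cB.
\end{equation}
Note that $\gamma(A)>0$ if and only if $A$ generates $\cB$ as a unital algebra.

\begin{corollary}\label{near}
Let $\cB$ be a unital full matrix subalgebra of $\cM$, generated by a self-adjoint tuple $A$. If $\|X-A\|_\infty\leq\zeta\leq r$, then
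$$
\mu_X(r)\leq1+72\,d^{3/2}\frac r{\gamma(A)}+4d\,\frac\zeta r.
$$
\end{corollary}

\begin{proof}
By \eqref{close}, we have $\|A-A'\|_\infty\leq6r$. Regard $L^2(\widehat\cM_r)$ as a $\cB$-bimodule on which $b$ acts from the left as $b$ and from the right as $b'$. Let $v$ be the orthogonal projection of $1$ onto the space of central vectors, so that $bv=vb'$ for all $b\in\cB$.

Since $\cB\otimes\cB^\op$ is a full matrix algebra, this bimodule is an orthogonal sum of copies of $L^2(\cB)$. Applying \eqref{gap} in each copy, we get
$$
\|1-v\|_2\leq\gamma(A)^{-1}\|A-A'\|_2\leq6\sqrt d\,r/\gamma(A).
$$
We also have $vA_j-A_jv=v(A_j-A_j')$, and so
$$
X_j-X_j'-(vA_j-A_jv)=(X_j-A_j)-(X_j'-A_j')+(1-v)(A_j-A_j').
$$
The right-hand side has $L^2$-norm at most $2\zeta+36\sqrt d\,r^2/\gamma(A)$. It remains to apply Theorem \ref{rank} to $\xi=v$ and the $d\times1$ matrix $G$ with entries $1\otimes A_j-A_j\otimes1$.
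\end{proof}

\bigskip

\section{Hyperfinite tuples without trace class cycles}

We now prove the main result. The tuple is a norm limit of matrix tuples, each obtained from its predecessor by a small perturbation which nearly removes the defect. The essential feature of the next lemma is that the constant $c$ is fixed before the size $\eta$ of the perturbation is chosen.

\begin{lemma}\label{step}
Let $d\geq2$ and $\nu>0$, and let $A$ be a self-adjoint $d$-tuple which generates $\cB=\MM_N$, $N\geq1$. There exist $L\geq2$, a self-adjoint tuple $Y\in(\cB\otimes\MM_L)^d$ with $\|Y\|_\infty\leq1$, and $c\in(0,1)$ such that
$$
\kappa(A\otimes1+\eta Y)<\nu\quad\text{and}\quad\gamma(A\otimes1+\eta Y)\geq c\eta
$$
for all $\eta\in(0,c]$.
\end{lemma}

\begin{proof}
Let $e_1=1,e_2,\ldots,e_{N^2}$ be an orthonormal basis of $L^2(\cB)$ consisting of self-adjoint matrices. Then $\|e_k\|\leq\sqrt N$ and $\sum_ke_kbe_k=N^2\tau(b)1$ for $b\in\cB$. In other words,
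\begin{equation}\label{vacuum}
N^{-2}\sum_ke_k\rho(e_k)=P\quad\text{on }L^2(\cB).
\end{equation}

A free semicircular family has defect zero, and it is a limit in moments of self-adjoint matrix tuples \cite{V-rm}. By Proposition \ref{usc}, there are $L\geq2$ and a self-adjoint tuple $y=(y_{jl})$ in $\MM_L$, indexed by $1\leq j\leq d$ and $1\leq l\leq N^2$, with $\kappa(y)<\nu/N$. This inequality is stable under small perturbations, and generating pairs are dense among self-adjoint pairs of matrices. We may thus assume that $y_{11}$ and $y_{21}$ generate $\MM_L$. Set
$$
Y_j:=\sum_le_l\otimes y_{jl},\qquad A_\eta:=A\otimes1+\eta Y.
$$
After multiplying $y$ by a positive constant, we have $\|Y\|_\infty\leq1$.

Choose operators $D_{ik}$ on $L^2(\MM_L)$ such that
$$
\sum_{j,l}\big\|[D_{ik},y_{jl}]-\delta_{ij}\delta_{kl}P\big\|<\nu/N,
$$
and put $D_i:=\eta^{-1}N^{-2}\sum_k\rho(e_k)\otimes D_{ik}$. This operator commutes with $\cB\otimes1$. Using \eqref{vacuum}, we obtain
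$$
[D_i,(A_\eta)_j]-\delta_{ij}P\otimes P=N^{-2}\sum_{k,l}e_l\rho(e_k)\otimes\big([D_{ik},y_{jl}]-\delta_{ij}\delta_{kl}P\big).
$$
Since $\|e_l\rho(e_k)\|\leq N$, summing the norms over $j$ gives $\kappa(A_\eta)<\nu$ for every $\eta>0$.

To estimate $\gamma(A_\eta)$, let $\eta\leq1$ and let $b\in\cB\otimes\MM_L$ satisfy $\tau(b)=0$ and $\|b\|_2=1$. Denote by $F$ the conditional expectation onto $1\otimes\MM_L$, and put
$$
b_0:=Fb,\qquad b_1:=b-b_0,\qquad\theta:=\|[b,A_\eta]\|_2.
$$
The numbers $\gamma_1:=\gamma(A)$ and $\gamma_2:=\gamma(y_{11},\ldots,y_{d1})$ are positive. Expanding $b$ in an orthonormal basis of $L^2(\MM_L)$ and applying \eqref{gap} to the coefficients, we get
$$
\gamma_1\|b_1\|_2\leq\|[b,A\otimes1]\|_2\leq\theta+2\sqrt d\,\eta.
$$
On the other hand, $F[b,A_j\otimes1]=0$ and $F[b_0,Y_j]=[b_0,1\otimes y_{j1}]$. Applying $F$ to $[b,A_\eta]$ therefore gives
$$
\eta\gamma_2\|b_0\|_2\leq\theta+2\sqrt d\,\eta\|b_1\|_2.
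$$
The last two inequalities imply that
$$
1\leq\|b_0\|_2+\|b_1\|_2\leq C(\theta/\eta+\eta),
$$
where $C\geq1$ depends only on $d,\gamma_1,\gamma_2$. With $c:=1/(2C)$, we conclude that $\theta\geq c\eta$ whenever $\eta\leq c$.
\end{proof}

\begin{theorem}\label{main}
For every $d\geq2$, the hyperfinite {\rm II}$_1$ factor $\cR$ is generated by a self-adjoint $d$-tuple $X$ such that
$$
\delta_0(X)=\delta^*(X)=1\quad\text{and}\quad\Delta_1(X)=d.
$$
\end{theorem}

\begin{proof}
We construct full matrix algebras $\cB_0\subset\cB_1\subset\cdots$ and generating tuples $A^{(n)}\in\cB_n^d$, starting from $\cB_0:=\CC$ and $A^{(0)}:=0$. Step $n$ consists of three choices.

First, apply Lemma \ref{step} to $A^{(n-1)}$ with $\nu=1/n$. This produces $\cB_n=\cB_{n-1}\otimes\MM_{L_n}$, a tuple $Y^{(n)}$, and a constant $c_n$.

Second, choose $\eta_n\in(0,c_n]$ so small that
\begin{equation}\label{sparse}
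\log\frac1{n\eta_n}\geq n\sum_{k=1}^n\log\frac{k^2}{c_k}
\end{equation}
and, when $n\geq2$,
\begin{equation}\label{small}
n\eta_n<\frac{c_{n-1}\eta_{n-1}}{n-1},\qquad2\eta_n\leq\sigma_{n-1}.
\end{equation}
Here $\sigma_{n-1}$ is the number chosen at the end of the preceding step. Put $A^{(n)}:=A^{(n-1)}+\eta_nY^{(n)}$. Then $\kappa(A^{(n)})<1/n$ and $\gamma(A^{(n)})\geq c_n\eta_n$. In particular, $A^{(n)}$ generates $\cB_n$.

Third, choose $\sigma_n>0$ such that any self-adjoint tuple $W$ with $\|W-A^{(n)}\|_\infty\leq\sigma_n$, in any tracial algebra containing $\cB_n$ unitally, has the following properties:
\begin{enumerate}
\item[(i)] $\kappa(W)<1/n$;
\item[(ii)] every contraction in $\cB_n$ is within norm distance $1/n$ of $C^*(1,W)$.
\end{enumerate}
This is possible by Proposition \ref{usc}, and because the elements of a basis of $\cB_n$ are polynomials in $A^{(n)}$.

The tracial completion of $\bigcup_n\cB_n$ is $\cR$. By \eqref{small}, we have $\eta_{n+1}\leq\eta_n/2$. Hence $A^{(n)}$ converges in norm to a tuple $X\in\cR^d$, and
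$$
\|X-A^{(n)}\|_\infty\leq2\eta_{n+1}\leq\sigma_n.
$$
Property (ii) shows that $X$ generates $\cR$. Property (i) shows that $\kappa(X)=0$, so $\Delta_1(X)=d$ by Theorem \ref{dual}.

We turn to $\delta^*(X)$. By \eqref{small}, the intervals
$$
J_n:=[\,c_n\eta_n/n,\ n\eta_n\,]
$$
are disjoint and descend to zero. Suppose that $r$ lies between $J_{n+1}$ and $J_n$. Then $\zeta:=2\eta_{n+1}\leq2r/(n+1)\leq r$ and $r/\gamma(A^{(n)})\leq1/n$. Corollary \ref{near}, applied to $A^{(n)}$, gives
\begin{equation}\label{good}
\mu_X(r)\leq1+80\,d^{3/2}/n.
\end{equation}
If $(n+1)\eta_{n+1}<\varepsilon\leq n\eta_n$, then $[\varepsilon,1]$ does not meet $J_k$ for $k>n$. Since $\mu_X\leq d$, relation \eqref{sparse} implies
$$
\sum_{k=1}^n\int_{J_k}\mu_X(r)\frac{dr}r\leq d\sum_{k=1}^n\log\frac{k^2}{c_k}\leq\frac dn\,|\log\varepsilon|.
$$
Thus the intervals $J_k$ contribute nothing to the first limit in \eqref{dims}, and \eqref{good} yields $\delta^*(X)\leq1$.

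Finally, Jung \cite{Jung} proved that $\delta_0=1$ for every finite self-adjoint generating tuple of $\cR$. Since $\delta_0\leq\delta^*$, both dimensions of $X$ equal $1$.
\end{proof}

We remark that the value $1$ cannot be lowered. Shlyakhtenko (\cite{Sh}; see also \cite{MS}) showed that $\delta^*(X)$ is at least the dimension of the closure of the module of all tuples $([D,X_j])_j\in\cC_2^d$ with $D$ bounded on $L^2(W^*(X))$. If $\Delta_1(X)=d$, then $X_1$ has no eigenvectors, so $D\mapsto[D,X_1]$ is injective on $\cC_2$. That dimension is then at least $1$.

\begin{corollary}
For any integers $1\leq m\leq d$, there is a self-adjoint $d$-tuple with $\delta^*=m$ and $\Delta_1=d$.
\end{corollary}

\begin{proof}
If $m=d$, take a free semicircular family. Otherwise, let $X$ be a $(d-m+1)$-tuple given by Theorem \ref{main}, and let $W$ be a free family of $m-1$ semicircular elements, free from $X$. By Corollary \ref{semi}, $\Delta_1(X,W)=d$. Free Fisher information is additive over free families \cite{V5}, so \eqref{fisher} gives
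$$
\mu_{(X,W)}(r)=\mu_X(r)+\frac{m-1}{1+r^2}.
$$
Now \eqref{dims} shows that $\delta^*(X,W)=m$.
\end{proof}

\bigskip

\section{Free group factors, explicit generators, and Schatten class cycles}

The proof of Theorem \ref{main} discards a sparse set of scales, and so does not estimate $\delta^\star$. In this section we give an example in which all scales are controlled. We then consider the other Schatten classes.

Let $x=(x_1,x_2,x_3)$ be a free self-adjoint triple, where $x_1,x_2$ are uniformly distributed on $[-\pi,\pi]$ and $x_3$ is semicircular. Then $\cM:=W^*(x)$ is isomorphic to $L(\FF_3)$, and $u_1:=e^{\ii x_1}$, $u_2:=e^{\ii x_2}$ are free Haar unitaries. For a word $\alpha=j_1\cdots j_\ell$ in the letters $1,2$, put $a_\alpha:=(u_{j_1}\cdots u_{j_\ell})^2$, and define
$$
h_\ell:=2^{-\ell}\sum_{|\alpha|=\ell}a_\alpha x_3a_\alpha^*,\qquad\ell\geq1.
$$
The unitaries $a_\alpha$ are orthonormal in $L^2(\cM)$ and lie in an algebra which is free from $x_3$. Hence the summands are free semicircular elements, and
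\begin{equation}\label{hnorm}
\|h_\ell\|_2=2^{-\ell/2},\qquad\|h_\ell\|=2\cdot2^{-\ell/2}.
\end{equation}
The second part of the next lemma is a smoothness estimate of the type introduced by Voiculescu in \cite{V2}.

\begin{lemma}\label{block}
For every $\ell\geq1$, the following statements hold.
\begin{enumerate}
\item[(i)] There is an operator $D_\ell$ on $L^2(\cM)$ which commutes with $x_1,x_2$ and satisfies
$$
\|D_\ell\|\leq2^\ell,\qquad\|[D_\ell,x_3]\|\leq1,\qquad\|[D_\ell,h_\ell]-P\|\leq2^{-\ell}.
$$
Moreover, $\|[D_\ell,h_m]\|\leq1$ for all $m\geq1$.
\item[(ii)] For every $r>0$, the $L^2$-distance from $h_\ell$ to $W^*(x_1+rS_1,x_2+rS_2,x_3+rS_3)$ is at most $14\,\ell\,2^{-\ell/4}r$.
\end{enumerate}
\end{lemma}

\begin{proof}
All sums below run over words of length $\ell$. For a unitary $w\in\cM$, let $P_w=\rho(w)P\rho(w)^*$ be the projection onto $\CC w$. Let $D_0$ be given by Corollary \ref{semi}(ii) for $s=x_3$, and set
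$$
D_\ell:=\sum_\beta\rho(a_\beta^*)D_0\rho(a_\beta^*)^*.
$$
This operator has norm at most $2^\ell$ and commutes with $x_1,x_2$. The commutator $[D_\ell,x_3]=\sum_\beta P_{a_\beta^*}$ is a projection. Each $[D_\ell,h_m]$ is an average of unitary conjugates of this projection, and so it is a contraction. For $m=\ell$, we obtain
$$
[D_\ell,h_\ell]=2^{-\ell}\sum_{\alpha,\beta}P_{a_\alpha a_\beta^*}=P+2^{-\ell}\sum_{\alpha\neq\beta}P_{a_\alpha a_\beta^*}.
$$
If $\alpha\neq\beta$, fewer than $\ell$ pairs of letters cancel in the free group word $\alpha\alpha\beta^{-1}\beta^{-1}$. Its reduced form therefore begins with $\alpha$ and ends with $\beta^{-1}$, and so determines both words. Thus the projections in the last sum are mutually orthogonal, which proves (i).

For (ii), let $b_\alpha$ be obtained from $a_\alpha$ by replacing $x_j$ with $x_j+rS_j$, and put $w_\alpha:=b_\alpha-a_\alpha$. For self-adjoint $a,b$, we have the identity
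\begin{equation}\label{duhamel}
e^{\ii a}-e^{\ii b}=\ii\int_0^1e^{\ii ta}(a-b)e^{\ii(1-t)b}\,dt.
\end{equation}
It implies $\|e^{\ii a}-e^{\ii b}\|\leq\|a-b\|$, and hence $\|w_\alpha\|\leq4\ell r$. The element $\widetilde h:=2^{-\ell}\sum_\alpha b_\alpha(x_3+rS_3)b_\alpha^*$ belongs to the algebra in (ii), and
\begin{equation*}
\begin{split}
\widetilde h-h_\ell={}&2^{-\ell}\sum_\alpha w_\alpha x_3a_\alpha^*+2^{-\ell}\sum_\alpha a_\alpha x_3w_\alpha^*+2^{-\ell}r\sum_\alpha a_\alpha S_3a_\alpha^*\\
&+2^{-\ell}\sum_\alpha\big(w_\alpha x_3w_\alpha^*+rb_\alpha S_3b_\alpha^*-ra_\alpha S_3a_\alpha^*\big).
\end{split}
\end{equation*}
Both $x_3$ and $S_3$ are free from $W^*(x_1,x_2,S_1,S_2)$. As in \eqref{coarse}, the orthogonality of the $a_\alpha$ implies that each of the first three sums has mutually orthogonal terms. The first line therefore has $L^2$-norm at most $9\ell\,2^{-\ell/2}r$. The second line has $L^2$-norm at most $16\ell^2r^2+8\ell r^2\leq24\ell^2r^2$.

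By \eqref{hnorm}, the distance in question is also at most $2^{-\ell/2}$. It is thus bounded by
$$
9\ell\,2^{-\ell/2}r+\min\{2^{-\ell/2},24\ell^2r^2\}\leq9\ell\,2^{-\ell/2}r+\sqrt{24}\,\ell\,2^{-\ell/4}r,
$$
and (ii) follows.
\end{proof}

\begin{theorem}\label{explicit}
Let $d\geq4$ and let $X:=(x_1,x_2,x_3,g_4,\ldots,g_d)$, where
$$
g_j:=\sum_{\substack{k\geq1\\ k\equiv j\ ({\rm mod}\ d-3)}}k!\,h_{4^k},\qquad4\leq j\leq d.
$$
Then $X$ is a self-adjoint generating tuple of $L(\FF_3)$, and
$$
\delta_0(X)=\delta^*(X)=\delta^\star(X)=3,\qquad\Delta_1(X)=d.
$$
\end{theorem}

\begin{proof}
The series converge in norm by \eqref{hnorm}. Fix $i\geq4$, and for $k\equiv i\ ({\rm mod}\ d-3)$ put $C_k:=D_{4^k}/k!$. By Lemma \ref{block}(i), we have $\|[C_k,x_j]\|\leq1/k!$ for $j\leq3$. For $j\geq4$, we treat separately the terms of $g_j$ whose index is equal to, smaller than, or larger than $k$. This gives
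$$
\big\|[C_k,g_j]-\delta_{ij}P\big\|\leq2^{-4^k}+\frac1{k!}\sum_{l<k}l!+4\sum_{l>k}l!\,2^{4^k-4^l/2}.
$$
Since $4^k-4^l/2\leq-4^{l-1}$ for $l>k$, the right-hand side tends to zero as $k\to\infty$. By Theorem \ref{dual}, every $T\in\cZ_1(X)$ has $T_i=0$ for $i\geq4$. Hence $(T_1,T_2,T_3)\in\cZ_1(x)$.

A compact operator which commutes with a self-adjoint operator without eigenvectors is zero. Thus $\kappa(x_j)=0$ for each $j$, and $\kappa(x)=0$ by Corollary \ref{semi}(i). We conclude that $T=0$, that is, $\Delta_1(X)=d$.

Next we estimate $\delta^\star(X)$. Fix $K\geq1$, and let $W$ be the tuple obtained from $X$ by keeping only the terms with $k\leq K$ in each $g_j$. The entries of $W$ are polynomials in $x_1,x_2,x_3$ and $e^{\pm\ii x_1},e^{\pm\ii x_2}$. We work in the algebra $\widehat\cM_r$ associated with $X$, where $\|x-x'\|_\infty\leq4r$ by \eqref{close}. Relation \eqref{duhamel} gives
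$$
\Big\|e^{\ii x_j}-e^{\ii x_j'}-\ii\int_0^1e^{\ii tx_j}(x_j-x_j')e^{\ii(1-t)x_j}\,dt\Big\|\leq8r^2,
$$
and similarly for $e^{-\ii x_j}$. The integral $\int_0^1e^{\ii tx_j}\otimes e^{\ii(1-t)x_j}\,dt$ converges in $\cM\widehat\otimes\cM^\op$. By the Leibniz rule, there are a $d\times3$ matrix $G$ over this algebra and a constant $C(K)$, both independent of $r$, such that
$$
\|W-W'-G(x-x')\|_2\leq C(K)r^2,\qquad0<r\leq1.
$$
The algebra in Lemma \ref{block}(ii) is contained in $\cN_r$, and $a=a'$ for $a\in\cN_r$. Hence $\|h_\ell-h_\ell'\|_2\leq28\,\ell\,2^{-\ell/4}r$, and
$$
\|X-X'-G(x-x')\|_2\leq C(K)r^2+28\,r\sum_{k>K}k!\,4^k\,2^{-4^{k-1}}.
$$
Theorem \ref{rank} and relation \eqref{dims} now imply
$$
\delta^\star(X)\leq3+56\sqrt d\sum_{k>K}k!\,4^k\,2^{-4^{k-1}}.
$$
Letting $K\to\infty$, we get $\delta^\star(X)\leq3$.

For the reverse inequality we use a theorem of Voiculescu \cite{V3}: if an $m$-tuple has finite microstates free entropy, then adjoining finitely many self-adjoint elements of the von Neumann algebra it generates yields a tuple with $\delta_0\geq m$. The entries of $x$ are free and have bounded densities, so $x$ has finite microstates free entropy \cite{V2}. Therefore $3\leq\delta_0(X)\leq\delta^*(X)\leq\delta^\star(X)\leq3$.
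\end{proof}

The tuples $x$ and $X$ generate the same tracial $C^*$-algebra, while $\Delta_1(x)=3$. Thus $\Delta_1$ is unbounded on the generating tuples of this algebra which have free entropy dimension $3$.

We end by showing that a change of Schatten exponent does not restore equality.

\begin{theorem}
For every $p\in[0,2]$, there is a self-adjoint tuple $X$ with $\delta^*(X)\neq\Delta_p(X)$.
\end{theorem}

\begin{proof}
If $p\leq1$, then $\Delta_p\geq\Delta_1$, and Theorem \ref{main} applies.

Let $1<p\leq2$, and let $X=(X_1,X_2,X_3)$ be the canonical generators of the group $\Gamma=\ZZ_2*\ZZ_2*\ZZ_2$, regarded as symmetries in $L(\Gamma)$. The formula of \cite{MS} recalled in the introduction gives $\delta^*(X)=3/2$. Define $\partial:\cC_2\to\cC_2^3$ by $\partial D:=([D,X_j])_j$. Then $\partial^*T=\sum_j[T_j,X_j]$ and
$$
\partial^*\partial=6(I-\Psi),\qquad\text{where}\quad\Psi(D):=\frac13\sum_{j=1}^3X_jDX_j.
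$$
The map $\Psi$ is a contraction on $\cC_1$. The conjugation representation of $\Gamma$ on $\cC_2$ is a multiple of the regular representation. As $\Gamma$ is not amenable, Kesten's theorem \cite{Kesten} shows that $\Psi$ has norm less than $1$ on $\cC_2$. By interpolation, the same is true on $\cC_p$, so $\partial^*\partial$ is invertible on both $\cC_2$ and $\cC_p$.

The orthogonal projection $I-\partial(\partial^*\partial)^{-1}\partial^*$ onto $\cZ_2(X)$ therefore maps $\cC_p^3$ into $\cZ_p(X)$. It follows that $\cZ_p(X)$ is dense in $\cZ_2(X)$. The latter is the orthocomplement of the range of the injective module map $\partial$, and so has dimension $2$. Hence $\Delta_p(X)=1<\delta^*(X)$.
\end{proof}

\end{document}
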